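\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\thesection}{\Roman{section}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Cn}{C_{\mathrm{nc}}}
\newcommand{\Gc}{\Gamma_{\mathrm{c}}}
\newcommand{\Gn}{\Gamma_{\mathrm{nc}}}
\newcommand{\Hb}{H_{\mathrm{b}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
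\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\runin}[1]{\medskip\emph{#1}.---}

\title{Optimal Approximation of the Capacity of Channels with State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely the capacity of a discrete memoryless channel whose random state is known to the encoder can be approximated in polynomial time. For causal (Shannon) and for non-causal (Gel'fand--Pinsker) state information, a semidefinite program gives an upper and a lower bound whose ratio is $O(q/\ln q)$, and at most $32q$, where $q$ is the size of the input alphabet. The ratio does not depend on the number of states or outputs. We show that achieving the ratio $q^{1-\varepsilon}$ is NP-hard for large $q$, and that the order $q/\ln q$ is optimal under the Unique Games Conjecture. For large $q$ it is also NP-hard to tell a capacity below $\varepsilon$ from one above $(\frac12-\varepsilon)\ln q$. As an example, we exhibit binary-input channels whose causal capacity in bits is the maximum cut fraction of a graph.
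\end{abstract}

\section{Introduction}

A discrete memoryless channel with state consists of finite alphabets $\mathcal X$, $\mathcal S$ and $\mathcal Y$ of inputs, states and outputs, a state distribution $p$, and transition probabilities $W(y|x,s)$. The states are drawn independently from $p$ and are revealed to the encoder only. When the encoder sees the whole state sequence in advance, Gel'fand and Pinsker \cite{GP} showed that the capacity is
\begin{equation}\label{eq:GP}
\Cn(W)=\max_{P_{UX|S}}\; I(U;Y)-I(U;S),
\end{equation}
where $U$ is an auxiliary variable with finitely many values and $Y$ is drawn from $W(\cdot|X,S)$. When the encoder learns each state only as it occurs, the capacity is given by Shannon's 1958 formula \cite{Shannon}
\begin{equation}\label{eq:Shannon}
\Cc(W)=\left\{\begin{array}{cl}
\displaystyle\max_{P_{UX|S}} & I(U;Y)\\
\text{s.t.} & U \text{ is independent of } S.
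\end{array}\right.
\end{equation}
Clearly $\Cc\le\Cn$. In both problems the maximum is attained with $X$ a function of $(U,S)$ \cite[Chapter~7]{EK}.

Each value of $U$ then specifies a \emph{strategy}, that is, a map from $\mathcal S$ to $\mathcal X$. With $q:=|\mathcal X|\ge2$ there are $q^{|\mathcal S|}$ strategies. So although \eqref{eq:GP} and \eqref{eq:Shannon} are single-letter formulas, their usual convex formulations are exponentially larger than the channel. We ask what can be computed in time polynomial in the bit length of the rational tables $p$ and $W$. An algorithm is said to achieve the \emph{ratio} $\varrho$ for a capacity $C$ if it returns numbers with
\[
C_{\mathrm{LB}}\le C\le C_{\mathrm{UB}}\le\varrho\, C_{\mathrm{LB}}.
\]

\runin{Previous Work and Contributions}Without a state, the capacity can be computed to any prescribed accuracy by the algorithm of Arimoto and Blahut \cite{Arimoto,Blahut}. Heegard and El~Gamal \cite{HE} adapted it to memories with defects. Dupuis, Yu and Willems \cite{DYW} gave a convergent iteration for \eqref{eq:GP}, which runs over all strategies and so takes exponential time per step. Some special causal problems have been related to combinatorial ones: modulo-additive channels to a minimum-entropy prediction problem \cite{EZ}, and Gaussian channels with discrete interference to multidimensional assignment \cite{FK}. To our knowledge it has remained open whether the exponential cost can be avoided in general. We know of neither a polynomial-time algorithm with a ratio depending only on $q$ nor a hardness of approximation result, for either capacity.

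More is known about neighbouring quantities. NP-hardness has been shown for the Holevo capacity \cite{BS}, for the capacity region of a multiple access channel by a reduction from two-prover games \cite{LALS}, and recently for Wyner's common information and the information bottleneck \cite{BV1,BV2}. The optimal ratio for the one-shot success probability of a channel without state was found in \cite{BF}.

In this article we answer the question for both capacities.
\begin{enumerate}[(i)]
\item The ratio $\min\{32q,\,2600\,q/\ln q\}$ is achievable in deterministic polynomial time (Theorem~\ref{thm:alg}).
\item Unless $\mathrm P=\mathrm{NP}$, the ratio $q^{1-\varepsilon}$ is not achievable for large $q$, and neither is an additive error of $(\frac14-\varepsilon)\ln q$ (Theorem~\ref{thm:NP}). For no $q\ge2$ is a ratio below $17/16$ achievable (Example~\ref{ex:cut}).
\item Under the Unique Games Conjecture, the ratio in (i) is optimal up to an absolute constant (Theorem~\ref{thm:UG}).
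\end{enumerate}
The algorithm rests on an inequality that compares the capacity with the value of a semidefinite program (Theorem~\ref{thm:sandwich}). Its main step turns any feasible point of the program into a Gaussian auxiliary variable and an input rule for which the cost of correlating $U$ with the state cancels against part of the gain.

We use several known ideas. Representing symbols by orthogonal vectors is standard in constraint satisfaction, as is rounding by Gaussian halfspaces or thresholds \cite{GW,CMM}. The order $q/\ln q$ appears there for constraints on two variables \cite{KKT}. Analysing a rounding through its correlation with the Gaussian vector goes back to Rietz; see \cite{AN}. Our auxiliary variable has the form used by Costa \cite{Costa}. The hardness proofs use the games of Minzer and Zheng \cite{MZ}, correlated sampling \cite{KT,Hol}, and the long-code test of \cite{KKMO}.

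\runin{Structure}Section~\ref{sec:alg} presents the semidefinite program, the bounds it gives and an example. Section~\ref{sec:hard} builds channels from two-prover games and derives the matching limits. Section~\ref{sec:concl} lists what remains open. The longer proofs are in the appendix.

\runin{Notation}All logarithms are natural. We write $H$, $h$, $\Hb$ and $D(\cdot\|\cdot)$ for entropy, differential entropy, binary entropy and relative entropy. The Euclidean norm is $\|\cdot\|$ and $\Z_K$ is the group of integers modulo $K$. We assume $p(s)>0$ for all $s$ and regard $p$ as part of the channel $W$. The channel $W^\eta$ delivers the output of $W$ with probability $\eta$ and an erasure symbol otherwise, independently of everything else. This multiplies $I(U;Y)$ by $\eta$.

\section{Semidefinite Bounds on the Capacity}\label{sec:alg}

\subsection{Preliminaries}

Our lower bounds come from auxiliary variables that are Gaussian given the state. Their rate is controlled by one linear and one quadratic term.

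\begin{lemma}\label{lem:gauss}
Let $f_s$ $(s\in\mathcal S)$ and $g_y$ $(y\in\mathcal Y)$ be unit vectors in $\R^n$, and let $Z$ be a standard Gaussian vector in $\R^n$ independent of $S$. Draw $X$ from any conditional law given $(S,Z)$, and then $Y$ from $W(\cdot|X,S)$. For every $\lambda>0$,
\[
\Cn(W)\ge\lambda\,\E\ip{Z}{g_Y}-\lambda^2\,\E\big[1-\ip{f_S}{g_Y}\big].
\]
If $f_s$ does not depend on $s$, the same bound holds for $\Cc(W)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:gauss}.
\end{proof}

To make the linear term large, the input must be correlated with $Z$ in prescribed directions. The next lemma achieves this with strength $\kappa_q>0$, defined by
\begin{equation}\label{eq:kappa}
\kappa_q^2:=\max\Big\{\frac1{2\pi q},\ \frac{\ln(8q)}{512\,q}\Big\}.
\end{equation}
Note that $\sqrt{2\pi}\,\kappa_q\le1$.

\begin{lemma}\label{lem:select}
Let $a_x$ $(x\in\mathcal X)$ be pairwise orthogonal vectors in $\R^n$ with $\sum_x\|a_x\|^2=1$, and let $Z$ be standard Gaussian. There are measurable functions $r_x:\R^n\to[0,1]$ with $\sum_xr_x\le1$ such that, for all $x$,
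\[
\E[r_x(Z)Z]=\kappa_q\,a_x\qquad\text{and}\qquad \E[r_x(Z)]\le\tfrac14\big(\|a_x\|^2+\tfrac1q\big).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:select}.
\end{proof}

\subsection{Capacity Approximation Scheme}

We assign a vector $a_{s,x}$ to each pair of a state and an input, and a vector $g_y$ to each output. The dimension is unrestricted. With $f_s:=\sum_xa_{s,x}$, consider
\begin{equation}\label{eq:SDP}
\Gn(W):=\left\{\begin{array}{cl}
\displaystyle\max_{a,g} & \displaystyle\sum_{s,x,y}p(s)W(y|x,s)\ip{a_{s,x}}{g_y}-1\\[3mm]
\text{s.t.} & \ip{a_{s,x}}{a_{s,x'}}=0\quad\text{for all } s \text{ and } x\ne x'\\
& \|f_s\|=\|g_y\|=1\quad\text{for all } s,y.
\end{array}\right.
\end{equation}
Let $\Gc(W)$ be the value of the same program with the further constraint that all $f_s$ are equal. Both are semidefinite programs in a Gram matrix of order $q|\mathcal S|+|\mathcal Y|$. In the rest of this section, $(C,\Gamma)$ stands for either $(\Cc,\Gc)$ or $(\Cn,\Gn)$.

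\begin{theorem}\label{thm:sandwich}
Every channel with $q$ inputs satisfies
\begin{equation}\label{eq:sandwich}
\tfrac25\,\kappa_q^2\,\Gamma\;\le\; C\;\le\;2\ln(1+\Gamma)\;\le\;2\Gamma .
\end{equation}
In particular $\Gamma/(5\pi q)\le C\le 2\Gamma$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:sandwich}.
\end{proof}

The capacity can be exponentially small in the bit length of the channel, so the accuracy to which the program is solved must depend on the instance.

\begin{center}
\begin{tabular}{lp{0.78\textwidth}}
\hline
\multicolumn{2}{c}{\rule{0pt}{4mm}\textbf{Algorithm 1:} Capacity bounds for a channel with state}\\[1mm]
\hline
\rule{0pt}{4.5mm}\textbf{Step 1:} & Compute $\tau:=\max_{s,x,x',y}p(s)\,|W(y|x,s)-W(y|x',s)|$. If $\tau=0$, return $C_{\mathrm{LB}}=C_{\mathrm{UB}}=0$.\\
\textbf{Step 2:} & With $\delta:=\tau^2/400$, compute $\hat\Gamma\in[\Gamma-\delta,\Gamma]$.\\
\textbf{Step 3:} & Return $C_{\mathrm{LB}}=\frac25\kappa_q^2\hat\Gamma$ and $C_{\mathrm{UB}}=2(\hat\Gamma+\delta)$.\\[1mm]
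\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:alg}
For each of $\Cc$ and $\Cn$, Algorithm~1 runs in deterministic polynomial time, also when $q$ is part of the input, and achieves the ratio $\min\{32q,\ 2600\,q/\ln q\}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:alg}.
\end{proof}

\begin{remark}[State information at the decoder]
A full or noisy observation of the state by the decoder can be appended to $Y$. This leaves $q$ unchanged, so both theorems apply with the same constants.
\end{remark}

\begin{example}[Memory with defects]
A binary cell stores its input with probability $\theta$, and is otherwise stuck at $0$ or $1$ with equal probabilities. Here $\Cn=\theta\ln2$ \cite{HE}, while $\Cc=\ln2-\Hb(\frac{1-\theta}2)\sim\theta^2/2$ as $\theta\to0$. In \eqref{eq:SDP} the sum over $(x,y)$ is at most $1$ for a stuck state and at most $\sqrt2$ for the working state $*$. Orthogonal $g_0,g_1$ attain both values, so $\Gn=(\sqrt2-1)\theta$. If all $f_s$ are equal, maximizing over $g_y$ gives
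\[
1+\Gc=\max\sum_{y=0}^1\sqrt{\tfrac14(1-\theta)^2+\theta\|a_{*,y}\|^2}=\sqrt{1+\theta^2}.
\]
The two programs thus reproduce the two different orders in $\theta$. As $\theta\to0$, the upper bounds in \eqref{eq:sandwich} exceed $\Cn$ and $\Cc$ by factors of about $1.2$ and $2$.
\end{example}

\section{Limits of Efficient Approximation}\label{sec:hard}

We now show that the dependence on $q$ in Theorem~\ref{thm:alg} is necessary. Each reduction bounds $\Cc$ from below in one case and $\Cn$ from above in the other, so it covers both capacities. Duplicating an input changes neither capacity. It therefore suffices to construct channels with at most $q$ inputs.

\begin{definition}[Projection game]
A projection game $\G$ has finite vertex sets $\mathcal S$ and $\mathcal V$, finite label sets $\mathcal A$ and $\mathcal B$, and finitely many edges. An edge $e$ has endpoints $s_e\in\mathcal S$ and $v_e\in\mathcal V$, a map $\phi_e:\mathcal A\to\mathcal B$, and a positive rational probability. Every vertex lies on an edge. Let $E$ be a random edge and $(S,V):=(s_E,v_E)$. The \emph{value} and the \emph{collision value} (cf.~\cite{DS}) are
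\[
\val(\G):=\max_{\alpha,\beta}\PP\big[\phi_E(\alpha(S))=\beta(V)\big],\qquad
\col(\G):=\max_{\alpha}\E\sum_{b\in\mathcal B}\PP\big[\phi_E(\alpha(S))=b\,\big|\,V\big]^2,
\]
where $\alpha:\mathcal S\to\mathcal A$ and $\beta:\mathcal V\to\mathcal B$.
\end{definition}

For a game $\G$ and an integer $K\ge2$ we define a channel $W_{\G,K}$. Its state is $S$ and its input is a pair $(j,a)\in\Z_K\times\mathcal A$. The channel draws $E$ from its conditional law given the state, draws an independent uniformly random function $F:\mathcal B\to\Z_K$, and outputs
\begin{equation}\label{eq:channel}
Y=(V,F,T),\qquad T:=j+F(\phi_E(a)).
\end{equation}
The symbol $j$ is masked by $F(\phi_E(a))$, and the decoder can remove the mask if it predicts the label $\phi_E(a)$ from $V$. For fixed $K$, $|\mathcal A|$ and $|\mathcal B|$, the channel can be written down in polynomial time.

\begin{proposition}\label{prop:game}
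For every projection game $\G$ the following hold.
\begin{enumerate}[(i)]
\item If $\val(\G)\ge1-\delta$ with $\delta\le\frac12$, then $\Cc(W_{\G,K})\ge(1-\delta)\ln K-\Hb(\delta)$.
\item $\Cn(W_{\G,K})\le2(K-1)\val(\G)$.
\item $\frac1{16}\val(\G)^2\le\Cc(W_{\G,2}^{1/8})\le\Cn(W_{\G,2}^{1/8})\le\frac12\col(\G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{ap:game}.
\end{proof}

The bound in (ii) is linear in the value of the game. It therefore preserves the exponent in the following result.

\begin{theorem}[Minzer and Zheng \cite{MZ}]\label{thm:MZ}
For every $\varepsilon>0$, every sufficiently large power of two $m$ and every $\delta>0$, it is NP-hard to distinguish $\val(\G)\ge1-\delta$ from $\val(\G)\le m^{\varepsilon-1}$ for projection games with $|\mathcal A|,|\mathcal B|\le m$.
\end{theorem}

\begin{theorem}\label{thm:NP}
For every $\varepsilon>0$ there is $q_0$ such that, for all integers $q\ge q_0$ and $2\le K\le\sqrt q$, it is NP-hard to distinguish
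\[
\Cc(W)\ge\ln K-\varepsilon\qquad\text{from}\qquad\Cn(W)\le K^2q^{\varepsilon-1}
\]
for channels with $q$ inputs. Consequently, for every $\varepsilon>0$ and all large $q$, it is NP-hard to approximate either capacity within the ratio $q^{1-\varepsilon}$, or within an additive error $(\frac14-\varepsilon)\ln q$.
\end{theorem}
\begin{proof}
Let $m$ be the largest power of two with $Km\le q$, so that $m>q/(2K)\ge\sqrt q/2$. Apply Theorem~\ref{thm:MZ} with $\varepsilon/2$, and with $\delta\le\frac12$ so small that $\delta\ln K+\Hb(\delta)\le\varepsilon$. The channel $W_{\G,K}$ has at most $q$ inputs. In the first case Proposition~\ref{prop:game}(i) gives $\Cc\ge\ln K-\varepsilon$. In the second, (ii) gives
\[
\Cn\le2Km^{\varepsilon/2-1}\le4K^2q^{\varepsilon/2-1}\le K^2q^{\varepsilon-1}
\]
for large $q$. The choice $K=2$ separates $\ln2-\varepsilon$ from $4q^{\varepsilon-1}$. For small $\varepsilon$ and large $q$, the choice $K=\lfloor q^{1/2-\varepsilon}\rfloor$ separates $(\frac12-2\varepsilon)\ln q$ from $q^{-\varepsilon}$. Both consequences follow because $\varepsilon$ is arbitrary.
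\end{proof}

\begin{remark}[Additive error and look-ahead]
Both capacities lie in $[0,\ln q]$, so the error $\frac12\ln q$ is achieved without reading the channel. Theorem~\ref{thm:NP} leaves room to improve this by a factor of at most $2+o(1)$. The theorem also applies to every quantity between $\Cc$ and $\Cn$, such as the capacity when the encoder sees a fixed number of future states.
\end{remark}

The factor $q^{o(1)}$ between Theorems~\ref{thm:alg} and~\ref{thm:NP} disappears under the following standard hypothesis, which is used only in Theorem~\ref{thm:UG}.

\begin{assumption}[Unique Games Conjecture \cite{Khot}]\label{ass:UG}
For every $\gamma>0$ there is $M$ such that it is NP-hard to distinguish $\val(\G)\ge1-\gamma$ from $\val(\G)\le\gamma$ for projection games in which $\mathcal A=\mathcal B=\{1,\dots,M\}$ and all $\phi_e$ are bijections.
\end{assumption}

\begin{theorem}\label{thm:UG}
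Under Assumption~\ref{ass:UG}, for all large $q$ it is NP-hard to distinguish $\Cc(W)\ge1/(32\ln q)$ from $\Cn(W)\le15/q$ for channels with $q$ inputs. Hence it is NP-hard to approximate either capacity within the ratio $q/(500\ln q)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:UG}.
\end{proof}

\subsection*{Binary-Input Channels}

The preceding theorems concern large $q$. A direct construction rules out an approximation scheme already for $q=2$. Take a graph without loops or isolated vertices and orient its edges arbitrarily. Let $E$ be a uniformly random edge and let the state $S$ be a uniformly random endpoint of $E$. On input $x\in\Z_2$, the channel $W$ draws $E$ from its conditional law given $S$. It outputs $(E,T)$, where $T=x$ if $S$ is the tail of $E$ and $T=x+1$ otherwise. Let $\mc$ be the largest fraction of edges in a cut of the graph.

\begin{proposition}\label{prop:cut}
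This channel has $\Cc(W)=\mc\cdot\ln2$. Moreover, for $0<\eta\le\frac12$,
\[
\eta\,\mc\cdot\ln2=\Cc(W^\eta)\le\Cn(W^\eta)\le\eta\,\mc\cdot\ln2+\eta^2 .
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{ap:cut}.
\end{proof}

\begin{example}\label{ex:cut}
It is NP-hard to approximate $\mc$ within any ratio below $17/16$ \cite{Hastad}. Since $\mc\ge\frac12$, Proposition~\ref{prop:cut} with a small constant $\eta$ transfers this bound to both capacities, for every $q\ge2$. Unless $\mathrm P=\mathrm{NP}$, the best ratio for binary inputs therefore lies between $17/16$ and $64$.
\end{example}

\section{Conclusion and Future Work}\label{sec:concl}

The capacity of a channel with causal or non-causal state information is determined, up to a factor $O(q/\ln q)$, by a semidefinite program of polynomial size. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm improves the exponent of $q$. If the Unique Games Conjecture also holds, none improves the order.

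Three gaps remain. We have not proved the order $q/\ln q$ optimal from $\mathrm P\ne\mathrm{NP}$ alone. The best additive error is located only between $(\frac14-o(1))\ln q$ and $\frac12\ln q$. Finally, we have not optimized constants, and the exact ratio for binary inputs is unknown.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{ap:gauss}

Put $U:=\lambda f_S+Z$. Let $U_k$ be the quantizations of $U$ by increasingly fine finite partitions that generate the Borel sets. Each pair $(U_k,X)$ is admissible in \eqref{eq:GP}. Also $I(U_k;Y)\to I(U;Y)$ and $I(U_k;S)\to I(U;S)$, and both limits are finite. Hence
\[
\Cn\ge I(U;Y)-I(U;S)=h(U|S)-h(U|Y).
\]
We have $h(U|S)=\frac n2\ln(2\pi)+\frac12\E\|Z\|^2$. The relative entropy between the law of $U$ given $Y=y$ and the Gaussian law with mean $\lambda g_y$ and identity covariance is non-negative, so
\[
h(U|Y)\le\tfrac n2\ln(2\pi)+\tfrac12\E\|Z-\lambda(g_Y-f_S)\|^2 .
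\]
Expand the square and use $\E\ip{Z}{f_S}=0$ and $\frac12\|g_y-f_s\|^2=1-\ip{f_s}{g_y}$ to obtain the claim. If $f_s$ is constant, each $U_k$ is independent of $S$ and so is admissible in \eqref{eq:Shannon}. \qed

\subsection{Proof of Lemma~\ref{lem:select}}\label{ap:select}

We give one construction for each term in \eqref{eq:kappa}. If $a_x=0$ we set $r_x:=0$. For the other $x$ let $e_x:=a_x/\|a_x\|$. The variables $\ip{Z}{e_x}$ are independent standard Gaussians, whose density we denote by $\varphi$.

\emph{First term.} Let $r_x(z):=q^{-1/2}\|a_x\|\,\ind{\ip{z}{e_x}>0}$. By Cauchy--Schwarz, $\sum_xr_x\le1$. Moreover
\[
\E[r_x(Z)Z]=\frac{a_x}{\sqrt{2\pi q}},\qquad \E[r_x(Z)]=\frac{\|a_x\|}{2\sqrt q}\le\frac14\Big(\|a_x\|^2+\frac1q\Big).
\]

\emph{Second term.} Let $\theta_x:=\frac18(\|a_x\|^2+\frac1q)\in[\frac1{8q},\frac3{16}]$, and define $t_x>0$ by $\PP[\ip{Z}{e_x}>t_x]=\theta_x$. The sets
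\[
A_x:=\{z:\ \ip{z}{e_x}>t_x,\ \ |\ip{z}{e_{x'}}|\le t_{x'}\text{ for all }x'\ne x\text{ with }a_{x'}\neq0\}
\]
are disjoint, and $\PP[Z\in A_x]\le\theta_x$. By independence and symmetry,
\[
\E\big[Z\,\ind{Z\in A_x}\big]=c_xe_x,\qquad c_x:=\varphi(t_x)\prod_{x'\ne x,\ a_{x'}\ne0}(1-2\theta_{x'})\ge\tfrac12\varphi(t_x),
\]
where we used $\sum_x2\theta_x\le\frac12$. The number $\ell:=\varphi(t_x)/\theta_x$ is the mean of a standard Gaussian conditioned to exceed $t_x$, so $\ell\ge t_x$. Since $\ln t\le t/\mathrm e$,
\[
\ln\frac1{\theta_x}=\frac{t_x^2}2+\frac12\ln(2\pi\ell^2)\le\Big(\frac12+\frac\pi{\mathrm e}\Big)\ell^2\le2\ell^2 .
\]
The function $\theta\ln(1/\theta)$ increases on $(0,1/\mathrm e)$. Therefore
\[
c_x^2\ge\frac18\,\theta_x\cdot\theta_x\ln\frac1{\theta_x}\ge\frac18\cdot\frac{\|a_x\|^2}8\cdot\frac{\ln(8q)}{8q}=\kappa^2\|a_x\|^2,\qquad\kappa:=\sqrt{\frac{\ln(8q)}{512\,q}}.
\]
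The functions $r_x(z):=(\kappa\|a_x\|/c_x)\,\ind{z\in A_x}$ have all the required properties. \qed

\subsection{Proof of Theorem~\ref{thm:sandwich}}\label{ap:sandwich}

\emph{Upper bound.} Take an optimal $U$ with $X=\xi(U,S)$. Define vectors with coordinates indexed by the values of $U$:
\[
a_{s,x}(u):=\sqrt{P(u|s)}\;\ind{\xi(u,s)=x},\qquad g_y(u):=\sqrt{P(u|y)}.
\]
For an output of probability zero, let $g_y$ be any unit vector. These vectors are feasible in \eqref{eq:SDP}. In the causal case $P(u|s)=P(u)$, so all $f_s$ are equal. Their objective value is $\E\sqrt{P(U|Y)/P(U|S)}-1$. By Jensen's inequality,
\[
C=\E\ln\frac{P(U|Y)}{P(U|S)}\le2\ln\E\sqrt{\frac{P(U|Y)}{P(U|S)}}\le2\ln(1+\Gamma).
\]

\emph{Lower bound.} Take an optimal solution of the program and write $\kappa:=\kappa_q$. Set
\[
w_{s,x}:=\sum_yW(y|x,s)g_y,\qquad \Gamma_s:=\sum_x\ip{a_{s,x}}{w_{s,x}}-1,
\]
so that $\Gamma=\sum_sp(s)\Gamma_s$. We specify the input rule in Lemma~\ref{lem:gauss} one state at a time. Fix $s$, condition on $S=s$, and drop the index $s$ from the vectors.

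The numbers $\sigma_x:=\|a_x\|^2$ sum to $\|f\|^2=1$. Since $\|w_x\|\le1$, the numbers $d_x:=1-\ip{f}{w_x}$ are non-negative. Put
\[
w_\sigma:=\sum_x\sigma_xw_x,\qquad d_\sigma:=\sum_x\sigma_xd_x=1-\ip{f}{w_\sigma},\qquad\bar d:=\frac1q\sum_xd_x .
\]
With $r_x$ from Lemma~\ref{lem:select}, let
\[
\tilde r_x(z):=\frac45\,r_x(z)+\frac{\sqrt{2\pi}\,\kappa}{5q}\,\ind{\ip{z}{f}<0}.
\]
Because $\sqrt{2\pi}\,\kappa\le1$, we have $\sum_x\tilde r_x\le1$ and
\begin{equation}\label{eq:moments}
\E[\tilde r_x(Z)Z]=\frac\kappa5\Big(4a_x-\frac fq\Big),\qquad\E[\tilde r_x(Z)]\le\frac15\Big(\sigma_x+\frac2q\Big).
\end{equation}
Given $Z=z$, choose the input $x$ with probability
\[
\tilde r_x(z)+\Big(1-\sum_{x'}\tilde r_{x'}(z)\Big)\sigma_x .
\]
The conditional mean of $g_Y$ given $(Z,X)$ is $w_X$. Using $\E Z=0$, $\sum_xa_x=f$ and \eqref{eq:moments}, we obtain
\begin{align}
\E\ip{Z}{g_Y}&=\sum_x\big\langle\E[\tilde r_x(Z)Z],\,w_x-w_\sigma\big\rangle\notag\\
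&=\frac\kappa5\big(4(\Gamma_s+d_\sigma)-(d_\sigma-\bar d\,)\big)=\frac\kappa5\big(4\Gamma_s+3d_\sigma+\bar d\,\big).\label{eq:gain}
\end{align}
Since all $d_x$ are non-negative, \eqref{eq:moments} also gives
\begin{equation}\label{eq:cost}
\E\big[1-\ip{f}{g_Y}\big]=\E[d_X]\le d_\sigma+\sum_x\E[\tilde r_x(Z)]\,d_x\le\frac25\big(3d_\sigma+\bar d\,\big).
\end{equation}
Choose $\lambda:=\kappa/2$. In $\lambda$ times \eqref{eq:gain} minus $\lambda^2$ times \eqref{eq:cost}, the terms in $3d_\sigma+\bar d$ cancel and $\frac25\kappa^2\Gamma_s$ remains. This holds whatever the sign of $\Gamma_s$. Averaging over $s$ and applying Lemma~\ref{lem:gauss} gives $C\ge\frac25\kappa^2\Gamma$ in both the causal and the non-causal case. \qed

\subsection{Proof of Theorem~\ref{thm:alg}}\label{ap:alg}

If $\tau=0$, then $Y$ is independent of $U$ given $S$. Thus $I(U;Y)\le I(U;S)$ and both capacities vanish. If $\tau>0$, there are two strategies, differing in one state, whose output laws have total variation distance at least $\tau$. Using them with equal probability gives $\Cc\ge\tau^2/2$ by Pinsker's inequality. By \eqref{eq:sandwich}, $\Gamma\ge\tau^2/4=100\,\delta$. The numbers in Step~3 are therefore valid bounds, and their ratio is at most
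\[
\frac{100}{99}\cdot\frac5{\kappa_q^2}=\frac{100}{99}\min\Big\{10\pi q,\ \frac{2560\,q}{\ln(8q)}\Big\}.
\]
This is below the stated ratio by more than half a percent, which allows $\kappa_q^2$ to be rounded down to a rational number.

For Step~2 we use the following fact \cite[Theorem~1.1]{dKV}. Suppose that a semidefinite program has rational data and a given rational feasible point. Suppose also that, within the affine space of the equality constraints, the feasible set contains the ball of radius $R_1$ and lies in the ball of radius $R_2$ about that point. Then a feasible point within $\delta$ of optimal can be found in time polynomial in the bit length of the data and the point, $\ln(R_2/R_1)$ and $\ln(1/\delta)$. Our Gram matrices have entries in $[-1,1]$. The least eigenvalue of a rational positive definite matrix is at least exponentially small in a polynomial of its bit length. So it suffices to exhibit a positive definite feasible Gram matrix of polynomial bit length.

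For $\Gn$, take all vectors mutually orthogonal with $\|a_{s,x}\|^2=1/q$. For $\Gc$, write $\mathcal X=\{1,\dots,q\}$, introduce the common vector $f$, and eliminate $a_{s,q}=f-\sum_{x<q}a_{s,x}$. The constraints become
\[
\|f\|^2=\|g_y\|^2=1,\qquad\ip{f}{a_{s,x}}=\|a_{s,x}\|^2,\qquad\ip{a_{s,x}}{a_{s,x'}}=0\qquad(x,x'<q,\ x'\ne x).
\]
Let $(X_s)$ be independent and uniform on $\mathcal X$. The random variables $f:=1$ and $a_{s,x}:=\ind{X_s=x}$, $x<q$, satisfy these constraints in $L^2$ and are linearly independent. Adding orthonormal vectors $g_y$ orthogonal to them gives the required matrix. \qed

\subsection{Proof of Proposition~\ref{prop:game}}\label{ap:game}

\emph{Lower bounds.} Let $\alpha,\beta$ attain $\val(\G)$. Take $U$ uniform on $\Z_K$ and independent of $S$, and send $(U,\alpha(S))$. The estimate $\hat U:=T-F(\beta(V))$ equals $U$ whenever $\phi_E(\alpha(S))=\beta(V)$. Fano's inequality gives (i). When the two labels differ, $\hat U-U$ is uniform. So for $K=2$ the map $U\mapsto\hat U$ is a binary symmetric channel with crossover probability $(1-\val(\G))/2$. By Pinsker's inequality $I(U;Y)\ge\val(\G)^2/2$, which gives the first inequality in (iii).

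\emph{A common step for the upper bounds.} Take any finite $U$ such that the input is a function of $(U,S)$, and write the input as $(j_U(S),\alpha_U(S))$. Let $B:=\phi_E(\alpha_U(S))$. For pairs $(u,v)$ of positive probability, let $P_{u,v}$ be the law of $B$ given $(U,V)=(u,v)$, and put
\[
\omega(u,e):=P_{u,v_e}\big(\phi_e(\alpha_u(s_e))\big).
\]
The function $F$ is independent of $(U,E)$, so
\[
I(U;Y)=I(U;V)+I(U;T|V,F)\le I(U;V)+\E\ln\big(K\,P(T|U,V,F)\big).
\]
Fix $(U,E)=(u,e)$. This determines $j:=j_u(s_e)$ and the value $b$ of $B$. Then $P(T|U,V,F)$ is the probability that $j'+F(b')=j+F(b)$, where $(j',b')$ is drawn from the law of $(j_U(S),B)$ given $(U,V)=(u,v_e)$. If $b'\ne b$, this equality holds for a fraction $1/K$ of all $F$. The average of $K\,P(T|U,V,F)$ over $F$ is therefore at most $1+(K-1)\omega(u,e)$. By Jensen's inequality,
\begin{equation}\label{eq:key}
I(U;Y)\le I(U;V)+\E\ln\big(1+(K-1)\,\omega(U,E)\big).
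\end{equation}
Below we also use that $U$ and $E$ are independent given $S$. In particular $I(U;V)\le I(U;E)=I(U;S)$.

\emph{Proof of (ii).} For $c\ge0$, $c'>0$ and $t\ge0$,
\begin{equation}\label{eq:pointwise}
c\ln(1+t)-c\ln\frac c{c'}+c-c'\le t\min\{c,c'\}.
\end{equation}
Indeed, $c\ln(c/c')\ge c-c'$ bounds the left side by $tc$, and $c\ln\frac{(1+t)c'}{c}\le(1+t)c'-c$ bounds it by $tc'$. Next,
\[
I(U;S)-I(U;V)=\E\,D\big(P(\cdot|s_E)\,\|\,P(\cdot|v_E)\big),
\]
where $P(\cdot|s)$ and $P(\cdot|v)$ are the conditional laws of $U$. For each edge $e$, apply \eqref{eq:pointwise} with $c=P(u|s_e)$, $c'=P(u|v_e)$ and $t=(K-1)\omega(u,e)$. Sum over all $u$ with $P(u|v_e)>0$. These include all $u$ with $P(u|s_e)>0$, so the terms $c-c'$ sum to zero. With \eqref{eq:key} we obtain
\begin{equation}\label{eq:overlap}
I(U;Y)-I(U;S)\le(K-1)\,\E\sum_u\min\{P(u|s_E),P(u|v_E)\}\,\omega(u,E).
\end{equation}

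We now label the game by correlated sampling \cite{KT,Hol}. Let $(u_i,t_i)_{i\ge1}$ be independent and uniform on $\mathcal U\times[0,1]$, where $\mathcal U$ is the alphabet of $U$. A vertex $s$ accepts the index $i$ if $t_i<P(u_i|s)$, and a vertex $v$ accepts it if $t_i<P(u_i|v)$. Each vertex selects $u_i$ for the first index $i$ that it accepts. Having selected $u$, a vertex $s$ takes the label $\alpha_u(s)$, and a vertex $v$ draws its label independently from $P_{u,v}$.

Fix an edge $e$ and consider the first index accepted by at least one endpoint. It is accepted by both and carries the value $u$ with probability
\[
\frac{\min\{P(u|s_e),P(u|v_e)\}}{\sum_{u'}\max\{P(u'|s_e),P(u'|v_e)\}}\ge\frac12\min\{P(u|s_e),P(u|v_e)\}.
\]
In that event the edge is satisfied with probability $\omega(u,e)$. A random labelling satisfies $E$ with probability at most $\val(\G)$. So the expectation in \eqref{eq:overlap} is at most $2\val(\G)$, which proves (ii).

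\emph{Proof of the upper bound in (iii).} Let $K=2$ and $J:=I(U;S)$. Since $\omega(U,E)=P_{U,V}(B)$, inequality \eqref{eq:key} gives $I(U;Y)\le J+\E\|P_{U,V}\|^2$. For fixed $u$, let $Q_{u,v}$ be the law of $\phi_E(\alpha_u(S))$ given only $V=v$. By Pinsker's inequality and data processing,
\[
\E\|P_{U,V}-Q_{U,V}\|^2\le2\,\E\,D(P_{U,V}\|Q_{U,V})\le2\,I(U;E|V)\le2J.
\]
Let $U'$ have the law of $U$ and be independent of $V$. Then $\E\|Q_{U',V}\|^2\le\col(\G)$. The Donsker--Varadhan inequality, together with $\mathrm e^t\le1+2t$ on $[0,1]$, gives
\[
\E\|Q_{U,V}\|^2\le I(U;V)+\ln\E\exp\big(\|Q_{U',V}\|^2\big)\le J+2\col(\G).
\]
Since $\|P\|^2\le2\|Q\|^2+2\|P-Q\|^2$, we conclude that $I(U;Y)\le7J+4\col(\G)$. Hence $\frac18I(U;Y)-J\le\frac12\col(\G)$. \qed

\subsection{Proof of Theorem~\ref{thm:UG}}\label{ap:UG}

We use one half of the two-query test of \cite{KKMO}, and its standard analysis. For a function $G$ on $\Z_m^M$ with the uniform measure, let $G=\sum_IG_I$ be its orthogonal (Efron--Stein) decomposition over $I\subseteq\{1,\dots,M\}$, and set
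\[
\mathsf T_\rho G:=\sum_I\rho^{|I|}G_I,\qquad\Inf_i^{\le k}(G):=\sum_{I\ni i,\ |I|\le k}\E[G_I^2].
\]
The operator $\mathsf T_\rho$ averages $G$ over a random point in which each coordinate is kept with probability $\rho$ and resampled otherwise. Each influence is convex in $G$, and $\sum_i\Inf_i^{\le k}(G)\le k\,\E[G^2]$.

By \cite[Theorem~4.4]{MOO}, for all $m\ge2$, $\rho\in(0,1)$ and $\varepsilon>0$ there are $\delta>0$ and $k$, independent of $M$, with the following property. If $G:\Z_m^M\to[0,1]$ has mean $\mu$ and $\Inf_i^{\le k}(G)\le\delta$ for all $i$, then
\begin{equation}\label{eq:MOO}
\E[G\cdot\mathsf T_\rho G]\le\Lambda_\rho(\mu)+\varepsilon.
\end{equation}
Here $\Lambda_\rho(\mu)$ is the probability that two $\rho$-correlated standard Gaussians both lie below their $\mu$-quantile. Gaussian hypercontractivity gives $\Lambda_\rho(\mu)\le\mu^{2/(1+\rho)}$.

Let $m:=\lfloor q/2\rfloor\ge3$. Choose a rational $r>0$ such that $\rho:=r^2$ lies in $[0.9/\ln m,\ 1/\ln m]$. Take $\delta$ and $k$ for $\varepsilon=m^{-2}$, and let $\G$ be a game from Assumption~\ref{ass:UG} with $\gamma:=\min\{\frac14,\ \delta^2/(4km)\}$.

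Define a game $\G'$ with both label sets equal to $\Z_m$. To generate an edge, draw an edge $e$ of $\G$ and a uniform $z\in\Z_m^M$. Obtain $z'$ from $z$ by keeping each coordinate with probability $r$ and resampling it otherwise. Put $x:=z'\circ\phi_e$, that is, $x_i=z'_{\phi_e(i)}$. The edge joins $(s_e,\,x-x_1\mathbf 1)$ to $(v_e,z)$ and carries the map $a\mapsto a+x_1$. Here $\mathbf 1$ is the all-ones vector.

\emph{Case $\val(\G)\ge1-\gamma$.} Let $\alpha,\beta$ be optimal for $\G$. Label each vertex $(s,x)$ by $x_{\alpha(s)}$ and each vertex $(v,z)$ by $z_{\beta(v)}$. An edge of $\G'$ is satisfied whenever $e$ is satisfied and the coordinate $\beta(v_e)$ is kept. Thus $\val(\G')^2\ge(1-\gamma)^2\rho\ge1/(2\ln m)$.

\emph{Case $\val(\G)\le\gamma$.} Let $\alpha'$ attain $\col(\G')$, and put
\[
\psi_s(x):=\alpha'(s,x-x_1\mathbf 1)+x_1,\qquad G_{v,b}(z):=\PP\big[\psi_S(z\circ\phi_E)=b\,\big|\,V=v\big],
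\]
where $E,S,V$ refer to $\G$. Since $\psi_s(x+c\mathbf 1)=\psi_s(x)+c$, each $G_{v,b}$ has mean $1/m$. Given the vertex $(v,z)$, the projected label equals $b$ with probability $\mathsf T_rG_{v,b}(z)$. Hence
\begin{equation}\label{eq:col}
\col(\G')=\E_V\sum_b\E_z\big[G_{V,b}\cdot\mathsf T_\rho G_{V,b}\big].
\end{equation}
Call $v$ \emph{influential} if $\Inf_i^{\le k}(G_{v,b})>\delta$ for some $i$ and $b$. The sum over $b$ in \eqref{eq:col} is always at most $1$. If $v$ is not influential, \eqref{eq:MOO} bounds it by $m^{2\rho-1}+m^{-1}\le(\mathrm e^2+1)/m\le9/m$.

To bound the probability that $V$ is influential, we label $\G$. Give each influential $v$ a label $i$ as above, with corresponding $b$. Give each $s$ a uniformly random label from the list
\[
L_s:=\Big\{i':\ \sum_{b'}\Inf_{i'}^{\le k}\big(\ind{\psi_s=b'}\big)\ge\delta/2\Big\},\qquad|L_s|\le2k/\delta.
\]
Vertices left unlabelled get arbitrary labels. For an influential $v$, convexity shows that $\Inf^{\le k}_{\phi_E^{-1}(i)}(\ind{\psi_S=b})$ has mean greater than $\delta$ given $V=v$. As it is at most $1$, we have $\phi_E^{-1}(i)\in L_S$ with conditional probability at least $\delta/2$. Therefore
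\[
\gamma\ge\val(\G)\ge\PP[V\text{ is influential}]\cdot\frac{\delta^2}{4k}.
\]
So $V$ is influential with probability at most $1/m$, and $\col(\G')\le10/m$.

The channel $W_{\G',2}^{1/8}$ has $2m\le q$ inputs and can be constructed in polynomial time for fixed $q$. By Proposition~\ref{prop:game}(iii), it has $\Cc\ge1/(32\ln q)$ in the first case and $\Cn\le5/m\le15/q$ in the second. \qed

\subsection{Proof of Proposition~\ref{prop:cut}}\label{ap:cut}

A strategy $\alpha:\mathcal S\to\Z_2$ is a cut. If $\alpha$ cuts $e$, both endpoints of $e$ produce the same $T$. Otherwise they produce different values. Let $\alpha$ be a maximum cut, let $U$ be a uniform bit independent of $S$, and send $\alpha(S)+U$. The output determines $U$ whenever $E$ is cut, so $\Cc(W)\ge\mc\cdot\ln2$.

Conversely, take any finite $U$ with $X=\alpha_U(S)$, and put $J:=I(U;S)=I(U;S,E)$. If $\alpha_u$ does not cut $e$, then $H(T|U=u,E=e)=H(S|U=u,E=e)$. Hence $H(T|U,E)\ge H(S|U,E)-\PP[\alpha_U\text{ cuts }E]\ln2$. Since $H(S|E)=\ln2$,
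\[
I(U;Y)\le I(U;E)+\ln2-H(T|U,E)\le J+\PP[\alpha_U\text{ cuts }E]\,\ln2 .
\]
If $U$ and $E$ were independent, the last probability would be at most $\mc$. By Pinsker's inequality it is at most $\mc+\sqrt{J/2}$. For $J=0$ this gives $\Cc(W)\le\mc\cdot\ln2$. For general $J$ and $\eta\le\frac12$,
\[
\eta\,I(U;Y)-J\le\eta\,\mc\cdot\ln2+\eta\sqrt J-\tfrac12J\le\eta\,\mc\cdot\ln2+\eta^2 .
\]
Finally, $\Cc(W^\eta)=\eta\,\Cc(W)$. \qed

\begin{thebibliography}{99}\small
\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' Problems of Control and Information Theory \textbf{9}, 19--31 (1980).
\bibitem{Shannon} C.~E. Shannon, ``Channels with side information at the transmitter,'' IBM J. Res. Dev. \textbf{2}, 289--293 (1958).
\bibitem{EK} A. El~Gamal and Y.-H. Kim, \emph{Network Information Theory} (Cambridge University Press, 2011).
\bibitem{Arimoto} S. Arimoto, ``An algorithm for computing the capacity of arbitrary discrete memoryless channels,'' IEEE Trans. Inf. Theory \textbf{18}, 14--20 (1972).
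\bibitem{Blahut} R.~E. Blahut, ``Computation of channel capacity and rate-distortion functions,'' IEEE Trans. Inf. Theory \textbf{18}, 460--473 (1972).
\bibitem{HE} C. Heegard and A. El~Gamal, ``On the capacity of computer memory with defects,'' IEEE Trans. Inf. Theory \textbf{29}, 731--739 (1983).
\bibitem{DYW} F. Dupuis, W. Yu, and F.~M.~J. Willems, ``Blahut--Arimoto algorithms for computing channel capacity and rate-distortion with side information,'' Proc. IEEE ISIT (2004).
\bibitem{EZ} U. Erez and R. Zamir, ``Noise prediction for channels with side information at the transmitter,'' IEEE Trans. Inf. Theory \textbf{46} (2000).
\bibitem{FK} H. Farmanbar and A.~K. Khandani, ``Precoding for the AWGN channel with discrete interference,'' IEEE Trans. Inf. Theory \textbf{55} (2009).
\bibitem{BS} S. Beigi and P.~W. Shor, ``On the complexity of computing zero-error and Holevo capacity of quantum channels,'' arXiv:0709.2090 (2007).
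\bibitem{LALS} F. Leditzky, M.~A. Alhejji, J. Levin, and G. Smith, ``Playing games with multiple access channels,'' Nature Communications \textbf{11}, 1497 (2020).
\bibitem{BV1} R. Bruno and U. Vaccaro, ``Wyner's common information and the common entropy are NP-hard to compute,'' arXiv:2610.15402 (2026).
\bibitem{BV2} R. Bruno and U. Vaccaro, ``The information bottleneck and the privacy funnel are NP-hard,'' arXiv:2610.22272 (2026).
\bibitem{BF} S. Barman and O. Fawzi, ``Algorithmic aspects of optimal channel coding,'' IEEE Trans. Inf. Theory \textbf{64} (2018).
\bibitem{GW} M.~X. Goemans and D.~P. Williamson, ``Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming,'' J. ACM \textbf{42}, 1115--1145 (1995).
\bibitem{CMM} M. Charikar, K. Makarychev, and Y. Makarychev, ``Near-optimal algorithms for unique games,'' Proc. ACM STOC (2006).
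\bibitem{KKT} G. Kindler, A. Kolla, and L. Trevisan, ``Approximation of non-boolean 2CSP,'' Proc. ACM--SIAM SODA (2016).
\bibitem{AN} N. Alon and A. Naor, ``Approximating the cut-norm via Grothendieck's inequality,'' SIAM J. Comput. \textbf{35}, 787--803 (2006).
\bibitem{Costa} M.~H.~M. Costa, ``Writing on dirty paper,'' IEEE Trans. Inf. Theory \textbf{29}, 439--441 (1983).
\bibitem{MZ} D. Minzer and K.~Z. Zheng, ``Near optimal alphabet-soundness tradeoff PCPs,'' Proc. ACM STOC (2024).
\bibitem{KT} J. Kleinberg and \'E. Tardos, ``Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields,'' J. ACM \textbf{49}, 616--639 (2002).
\bibitem{Hol} T. Holenstein, ``Parallel repetition: simplification and the no-signaling case,'' Theory of Computing \textbf{5}, 141--172 (2009).
\bibitem{KKMO} S. Khot, G. Kindler, E. Mossel, and R. O'Donnell, ``Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?'' SIAM J. Comput. \textbf{37}, 319--357 (2007).
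\bibitem{DS} I. Dinur and D. Steurer, ``Analytical approach to parallel repetition,'' Proc. ACM STOC (2014).
\bibitem{Khot} S. Khot, ``On the power of unique 2-prover 1-round games,'' Proc. ACM STOC (2002).
\bibitem{Hastad} J. H{\aa}stad, ``Some optimal inapproximability results,'' J. ACM \textbf{48}, 798--859 (2001).
\bibitem{dKV} E. de~Klerk and F. Vallentin, ``On the Turing model complexity of interior point methods for semidefinite programming,'' SIAM J. Optim. \textbf{26}, 1944--1961 (2016).
\bibitem{MOO} E. Mossel, R. O'Donnell, and K. Oleszkiewicz, ``Noise stability of functions with low influences: invariance and optimality,'' Ann. of Math. \textbf{171}, 295--341 (2010).
\end{thebibliography}

\end{document}
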